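\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\1}{\mathbf{1}}
\newcommand{\KK}[2]{{K_{2,#1}^{\oslash #2}}}

\title{{\bf Square roots and multi-flows in planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Raghavendra that
series-parallel graphs can require $L_1$ distortion arbitrarily close to 2,
and so have multi-commodity flow/cut gaps arbitrarily close to 2.

The proof passes to Hilbert space by taking the square root of the $L_1$
distance, and then follows one stretched edge from scale to scale. It uses no
differentiation and, unlike the later proof of Chekuri, Shepherd, and Weibel,
no flow instance or cut condition. It gives an explicit bound at every depth,
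and applies equally to embeddings into squared Euclidean space.
\end{abstract}

\section{Introduction}

How well the cuts of a network predict the traffic it can carry is determined
by how well its shortest-path metrics embed into $L_1$
\cite{LLR95,AR98,GNRS04}. For series-parallel graphs the worst-case loss is
known to be exactly 2. This paper concerns the lower bound, which turns out to
follow from an elementary computation in Euclidean geometry.

\medskip
\noindent
{\bf Flows, cuts, and distortion.}
Consider a finite connected graph $G$ with non-negative capacities on its edges
and non-negative demands between pairs of vertices. Let $\lambda^*$ be the
largest $\lambda$ for which $\lambda$ times every demand can be routed at once
within the capacities. Let $\Phi^*$ be the least ratio of capacity to demand
across a cut that separates some demand. Then $\lambda^* \leq \Phi^*$, and
$\Phi^*/\lambda^*$ is the {\em flow/cut gap} of the instance.

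Write $c_1(G)$ for the supremum, over all choices of edge lengths, of the least
distortion with which the shortest-path metric of $G$ embeds into $L_1$. By
linear programming duality, the supremum of the flow/cut gap over all instances
on $G$ equals $c_1(G)$ \cite{LLR95,AR98,GNRS04}. Chakrabarti, Jaffe, Lee, and
Vincent \cite{CJLV08} proved that $c_1(G) \leq 2$ whenever $G$ is
series-parallel. A constant upper bound for all planar graphs has recently been
announced in \cite{OAI26}.

\medskip
\noindent
{\bf Lower bounds for series-parallel graphs.}
The classical examples are the graphs $K_{2,n}$, for which
$c_1(K_{2,n}) \to \frac32$; see \cite{OS81,ADGIR03}, and \cite{Mori26} for the
exact values. Lee and Raghavendra \cite{LR10} went further by using the graphs
$\KK{n}{k}$, obtained from a single edge in $k$ rounds, each of which replaces
all edges by copies of $K_{2,n}$. Their main theorem states that, for every
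$n \geq 2$,
\begin{equation}\label{eq:LR}
\lim_{k \to \infty} c_1(\KK{n}{k}) \geq 2 - \frac2n.
\end{equation}
They apply the coarse differentiation method of Eskin, Fisher, and Whyte to
find a copy of $K_{2,n}$ whose geodesics remain almost straight under the
embedding. They then show that nearly all the cuts on this copy are monotone,
and that such cuts separate its middle vertices poorly.

The simplest earlier proof we know is that of Chekuri, Shepherd, and Weibel
\cite[\S 5]{CSW13}, who work with flows on the same graphs. Starting from a
building block on $K_{2,n}$, they construct an instance recursively, verify that
it satisfies the cut condition, and bound from below the congestion needed to
route it.

\subsection{Results and techniques}

We prove \eqref{eq:LR} in the following quantitative form (Theorem
\ref{thm:main}): for all $n \geq 2$ and $k \geq 0$, and already with uniform
edge lengths,
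$$
c_1(\KK{n}{k}) \geq 2 - \frac2n - 2^{-k}\left(1-\frac2n\right).
$$

The only property of $L_1$ we need is that its distances are squares of
Euclidean distances. Suppose that an embedding contracts no distance, and
stretches some edge by a factor $a$. Expanding squares around the centroid of
the $n$ midpoints of that edge shows that one of the $2n$ edges replacing it is
stretched by at least
$$
\frac a2 + 1 - \frac1n.
$$
The iterates of this affine map converge to $2-\frac2n$, and this is the entire
proof.

Since the estimate holds on every copy of $K_{2,n}$, we do not have to search
for a regular copy as in \cite{LR10}. Since just one edge is retained at each
scale, we do not have to assign capacities and demands, check cuts, or total up
contributions from the whole graph as in \cite{CSW13}.

\medskip

The ingredients are all known. The passage from $L_1$ to Hilbert space goes back
to Schoenberg \cite{Sch38}. Lemma \ref{lem:centroid} is a case of the standard
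negative type inequalities \cite{DL97}. Inequalities of this kind are applied to
a single $K_{2,n}$ in \cite{ADGIR03,Mori26}. For indicator functions the lemma
is the cut condition of an instance on $K_{2,n}$, so it plays the part of the
building block in \cite{CSW13}. Induction on a stretched edge is the usual way
to bound the {\em Euclidean} distortion of diamond and Laakso graphs; see Newman
and Rabinovich \cite{NR03} and Lang and Plaut \cite{LP01}. Closest in method is
the final remark of Lee, Mendel, and Naor \cite[\S 5]{LMN05}, who run this
induction on a fractional power of the Laakso metric and also obtain an affine
recurrence. Our contribution is the observation that, on the square root of the
metric of $\KK{n}{k}$, this Euclidean argument gives the sharp $L_1$ constant
for series-parallel graphs.

The proof is complete at the end of Section \ref{sec:lb}. Section
\ref{sec:trees} is a supplement: it uses the same lemma to show that the gap
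approaches 2 even for graphs that become trees when one vertex is deleted.

\section{Preliminaries}

\subsection{The graphs $\KK{n}{k}$}

Fix $n \geq 2$ and abbreviate $G_k = \KK{n}{k}$. The graph $G_0$ is a single
edge. To obtain $G_k$ from $G_{k-1}$, delete each edge $st$ and add $n$ new
vertices, the {\em midpoints} of $st$, each adjacent to $s$ and to $t$. These
graphs are series-parallel, and in particular planar.

Give all edges of $G_k$ length $2^{-k}$. Each edge of $G_{k-1}$ has been
replaced by parallel paths of the same length as that edge, so the inclusion
$V(G_{k-1}) \subseteq V(G_k)$ preserves shortest-path distances. We may
therefore write $d$ for the metric at every level. Halving works in the same way
for arbitrary edge lengths, so $c_1(G_k)$ is non-decreasing in $k$. Two distinct
midpoints of an edge of $G_{k-1}$ are non-adjacent in $G_k$ and have a common
neighbor, so their distance is $2 \cdot 2^{-k}$.

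\subsection{$L_1$ embeddings and Hilbert space}

A map $f$ from a finite metric space $(X,d)$ to $L_1 = L_1[0,1]$ has
{\em distortion at most $D$} if, after multiplying $f$ by a positive constant,
\begin{equation}\label{eq:dist}
d(u,v) \leq \|f(u)-f(v)\|_1 \leq D\, d(u,v) \qquad \text{for all } u,v \in X.
\end{equation}

\begin{lemma}\label{lem:sqrt}
There is a map $\Psi$ from $L_1$ to a real Hilbert space such that
$\|\Psi(g)-\Psi(h)\|^2 = \|g-h\|_1$ for all $g,h \in L_1$.
\end{lemma}

\begin{proof}
Let $\Psi(g) \in L_2([0,1] \times \mathbb R)$ be the indicator function of the
region between the graph of $g$ and the horizontal axis. Up to a null set,
$\Psi(g)$ and $\Psi(h)$ differ exactly on the region between the graphs of $g$
and $h$, whose area is $\|g-h\|_1$.
\end{proof}

\section{The distortion lower bound}\label{sec:lb}

\begin{lemma}\label{lem:centroid}
Any points $s,t,m_1,\ldots,m_n$ of a real Hilbert space satisfy
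$$
\frac{1}{2n} \sum_{i=1}^n \left(\|s-m_i\|^2 + \|t-m_i\|^2\right)
\;\geq\;
\frac14 \|s-t\|^2 + \frac1{n^2} \sum_{i<j} \|m_i-m_j\|^2.
$$
\end{lemma}

\begin{proof}
Translate so that $\sum_i m_i = 0$, and put $\sigma = \frac1n \sum_i \|m_i\|^2$.
On expanding the squares, the left side becomes
$\frac12\|s\|^2 + \frac12\|t\|^2 + \sigma$. Since
$\sum_{i<j} \|m_i-m_j\|^2 = n \sum_i \|m_i\|^2 - \|\sum_i m_i\|^2$, the right
side is $\frac14\|s-t\|^2 + \sigma$. The difference is
$\frac14\|s+t\|^2 \geq 0$.
\end{proof}

\begin{theorem}\label{thm:main}
For $n \geq 2$ and $k \geq 0$, every embedding of $(V(\KK{n}{k}),d)$ into $L_1$
has distortion at least
$$
a_k = 2 - \frac2n - 2^{-k}\left(1-\frac2n\right).
$$
In particular, $\lim_{k \to \infty} c_1(\KK{n}{k}) \geq 2-\frac2n$.
\end{theorem}

\begin{proof}
Let $f$ satisfy \eqref{eq:dist}, and write $\rho(u,v) = \|f(u)-f(v)\|_1$. We
show by induction on $r = 0,\ldots,k$ that some edge $uv$ of $G_r$ has
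$\rho(u,v) \geq a_r 2^{-r}$. For $r=k$ this gives $D \geq a_k$.

The case $r=0$ holds because $a_0=1$. For $r \geq 1$, take an edge $st$ of
$G_{r-1}$ with $\rho(s,t) \geq a_{r-1} 2^{1-r}$, and let $m_1,\ldots,m_n$ be its
midpoints. For $i \neq j$ we have $\rho(m_i,m_j) \geq d(m_i,m_j) = 2^{1-r}$.
Apply Lemma \ref{lem:centroid} to the images of these $n+2$ vertices under
$\Psi \circ f$. It shows that the average of $\rho$ over the $2n$ edges
$sm_i$, $tm_i$ of $G_r$ is at least
$$
\frac14\, a_{r-1} 2^{1-r} + \frac1{n^2} \binom n2 2^{1-r}
= \left(\frac{a_{r-1}}2 + 1 - \frac1n\right) 2^{-r}
= a_r 2^{-r}.
$$
On one of these edges $\rho$ is at least its average, which completes the
induction.
\end{proof}

Letting $n$ and $k$ tend to infinity gives series-parallel graphs whose $L_1$
distortion, and hence whose worst flow/cut gap, is at least $2-o(1)$. This
matches the upper bound of \cite{CJLV08}.

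We remark that the proof applies unchanged to $\rho(u,v) = \|F(u)-F(v)\|^2$ for
any map $F$ into Hilbert space. Thus the bound $a_k$ also holds for embeddings
into metrics of negative type, and the metric $\sqrt d$ on $V(\KK{n}{k})$ has
Euclidean distortion at least $\sqrt{a_k}$.

\section{Trees with one extra vertex}\label{sec:trees}

In this section we recurse on only one side of $K_{2,n}$. The convergence is
slower, but the limit is the same. In the spirit of \cite{CSW13} we present the
result as an explicit instance, so the statement about flows is obtained here
without citing duality.

Let $T_{n,k}$ consist of the complete $n$-ary tree of depth $k$, with root $s$,
together with a vertex $t$ adjacent to all the leaves. It is series-parallel:
$T_{n,0}$ is an edge, and $T_{n,k}$ is the parallel composition of $n$ copies of
an edge in series with $T_{n,k-1}$.

\begin{theorem}
For $n \geq 2$ and $k \geq 1$, there is an instance on $T_{n,k}$ with
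$$
\frac{\Phi^*}{\lambda^*} \geq \frac{1 + k\left(2-\frac2n\right)}{k+1}.
$$
\end{theorem}

\begin{proof}
Put $q = 2/n$. For $1 \leq r \leq k$, give capacity $q^r$ to each tree edge
between depths $r-1$ and $r$, and demand $q^{r+1}$ to each pair of siblings at
depth $r$. Give capacity $q^k$ to each edge at $t$, and demand 1 to the pair
$\{s,t\}$.

Fix a set $S$ of vertices and let $\rho(u,v) = (\1_S(u)-\1_S(v))^2$. If $v$ has
depth $r-1$ and children $m_1,\ldots,m_n$, then Lemma \ref{lem:centroid} on the
real line, multiplied by $2nq^r$, gives
$$
q^r \sum_i \rho(v,m_i) + q^r \sum_i \rho(m_i,t)
\;\geq\; q^{r-1} \rho(v,t) + q^{r+1} \sum_{i<j} \rho(m_i,m_j).
$$
Sum over all non-leaf vertices $v$ of the tree. For a vertex $w$ of depth $r$
with $0<r<k$, the term $q^r\rho(w,t)$ occurs once on each side and cancels. What
remains is the capacity across $S$ on the left and the demand across $S$ on the
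right. Hence $\Phi^* \geq 1$.

Now place the vertices of depth $r$ at height $2^{-r}$, place $t$ at height 0,
and let the length of an edge be the height difference of its ends. The sum of
capacity times length over all edges is
$$
\sum_{r=1}^k n^r q^r 2^{-r} + n^k q^k 2^{-k} = k+1.
$$
Every $s$-$t$ path has length at least 1. A path between siblings at depth $r$
must visit their parent or $t$, so it has length at least $2^{1-r}$. The sum of
demand times distance is therefore at least
$$
1 + \sum_{r=1}^k n^{r-1} \binom n2 q^{r+1} 2^{1-r} = 1 + k\left(2-\frac2n\right).
$$
In a feasible routing of $\lambda^*$ times the demands, the sum of flow times
length over all edges is at least $\lambda^*\left(1+k(2-\frac2n)\right)$ and at
most $k+1$. The theorem follows.
\end{proof}

\end{document}
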